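\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}

\begin{document}

\title{Numbers of maximal uniform exponent need not be extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Davenport and Schmidt (1969), the uniform exponent of simultaneous rational approximation to a transcendental number and its square is at most $1/\gamma$, where $\gamma$ is the golden ratio. In 2003, Roy showed that this bound is attained by the so-called extremal numbers, for which the error of approximation with denominators up to $X$ is $O(X^{-1/\gamma})$. We prove that these are not the only numbers attaining the bound. For an explicit number, the error has exact maximal order $X^{-1/\gamma}(\log X)^{\theta}$, where $\theta=\log 2/(2\log\gamma)$.

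We also prove that a power of the logarithm is the most that can be lost: for every number of exponent $1/\gamma$ the error is $O(X^{-1/\gamma}(\log X)^{C})$ with some $C$. Both results have counterparts for small values of quadratic polynomials.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\xi$ be a real number which is neither rational nor quadratic. For $X\geq1$ denote
$$
D_\xi(X)=\min\left\{\max\left(|x_0\xi-x_1|,|x_0\xi^2-x_2|\right)\,:\,(x_0,x_1,x_2)\in\Z^3,\ 1\leq x_0\leq X\right\}
$$
and
$$
E_\xi(X)=\min\left\{|z_0+z_1\xi+z_2\xi^2|\,:\,(z_0,z_1,z_2)\in\Z^3,\ 1\leq \max_i|z_i|\leq X\right\}.
$$
The uniform exponents of $\xi$ are
$$
\widehat\lambda_2(\xi)=\liminf_{X\to\infty}\frac{-\log D_\xi(X)}{\log X}
\qquad\text{and}\qquad
\widehat w_2(\xi)=\liminf_{X\to\infty}\frac{-\log E_\xi(X)}{\log X}.
$$
They are related by Jarn\'ik's identity $\widehat\lambda_2=1-1/\widehat w_2$, see \cite{Jarnik}. Dirichlet's theorem gives $\widehat\lambda_2(\xi)\geq1/2$. Equality holds for almost all $\xi$ and, by Schmidt's theorem \cite{Schmidt}, for all algebraic $\xi$ of degree at least three.

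Put $\gamma=(1+\sqrt5)/2$. In 1969, Davenport and Schmidt \cite{DS} proved that one always has
\begin{equation}\label{ds}
\limsup_{X\to\infty}X^{1/\gamma}D_\xi(X)>0,
\end{equation}
so that $\widehat\lambda_2(\xi)\leq1/\gamma$ and $\widehat w_2(\xi)\leq\gamma^2$.

In 2003, Roy \cite{RoyCR,RoyI} discovered numbers for which the upper limit in \eqref{ds} is finite, and called them \emph{extremal}. He used them to find the optimal exponent of approximation by cubic algebraic integers \cite{RoyII}. The corresponding sharp result for $E_\xi$ is due to Arbour and Roy \cite{AR}. Further numbers with $\widehat\lambda_2>1/2$ were studied by Bugeaud and Laurent \cite{BL}, Fischler \cite{Fischler}, Roy \cite{RoyTwo} and Po\"els \cite{Poels1,Poels2}. In particular, the values of $\widehat\lambda_2$ are dense in $[1/2,1/\gamma]$, see \cite{RoyTwo}. The structure of numbers with exponent close to $1/\gamma$ was investigated by Zelo \cite{Zelo} and Roy \cite{RoyConics}. At the endpoint, the following is known, see \cite{RoyI,RoyConics}.

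\begin{theorem}\label{roy}
The set of extremal numbers is countably infinite. The set of real numbers $\xi$, neither rational nor quadratic, with $\widehat\lambda_2(\xi)=1/\gamma$ is also countably infinite.
\end{theorem}

The first set is defined by the bound $D_\xi(X)\ll X^{-1/\gamma}$, and the second one by the weaker bound
\begin{equation}\label{weak}
D_\xi(X)\leq X^{-1/\gamma+o(1)}.
\end{equation}
To our knowledge, it has remained open whether the two sets coincide, that is, whether extremal numbers are the only cases of equality in $\widehat\lambda_2\leq1/\gamma$. We show that they are not.

Identify a point $\vx=(x_0,x_1,x_2)$ with the symmetric matrix $\left(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right)$. Start from
\begin{equation}\label{seed}
\vm_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\vm_1=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\vm_2=\frac12\begin{pmatrix}17&9\\9&5\end{pmatrix}
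\end{equation}
and set
\begin{equation}\label{fold}
\vm_{k+1}=\vm_k\,\vm_{k-2}^{-1}\,\vm_k,\qquad k\geq2.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
For the sequence $\vm_k=(m_{k,0},m_{k,1},m_{k,2})$ given by \eqref{seed} and \eqref{fold}, the ratios $m_{k,1}/m_{k,0}$ converge to a real number $\xi$, which is neither rational nor quadratic. With
$$
\theta=\frac{\log2}{2\log\gamma}=0.7202\ldots
$$
this number satisfies
\begin{equation}\label{mainD}
0<\limsup_{X\to\infty}\frac{X^{1/\gamma}D_\xi(X)}{(\log X)^{\theta}}<\infty
\end{equation}
and
\begin{equation}\label{mainE}
0<\limsup_{X\to\infty}\frac{X^{\gamma^2}E_\xi(X)}{(\log X)^{\gamma^2\theta}}<\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{dense}
There is a dense set of transcendental real numbers which have $\widehat\lambda_2=1/\gamma$ and $\widehat w_2=\gamma^2$, but are not extremal.
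\end{corollary}

So the factor $X^{o(1)}$ in \eqref{weak} cannot be replaced by a constant. Our second result says that it can always be replaced by a power of $\log X$.

\begin{theorem}\label{gap}
Let $\xi$ be a real number, neither rational nor quadratic, with $\widehat\lambda_2(\xi)=1/\gamma$. Then there is a constant $C=C(\xi)$ such that for all sufficiently large $X$ one has
$$
D_\xi(X)\leq X^{-1/\gamma}(\log X)^{C}\qquad\text{and}\qquad E_\xi(X)\leq X^{-\gamma^2}(\log X)^{C}.
$$
\end{theorem}

\begin{remark}
The entries of the matrices \eqref{fold} grow like $\exp(c\gamma^k)$. If the initial matrices lie in $\mathrm{GL}_2(\Z)$, there are no denominators, and one gets extremal numbers. In the examples of \cite{RoyTwo}, rescaled to determinant one, the denominators also grow like $\exp(c'\gamma^k)$, and this lowers the exponent. For the initial matrices \eqref{seed}, a parity condition reproduces itself and causes a cancellation at every second step. As a result, the denominator of $\vm_k$ is exactly $2^{\lfloor k/2\rfloor}$.
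\end{remark}

\section{Proofs of the main results}\label{sec:proof}

We write $\|\cdot\|$ for the Euclidean norm on $\CC^3$, $\vx\cdot\vy$ for the bilinear dot product, $\vx\wedge\vy$ for the cross product, and $[\vx,\vy,\vz]=(\vx\wedge\vy)\cdot\vz$ for the determinant of three points. Put
$$
\det\vx=x_0x_2-x_1^2,\qquad \Phi(\vx,\vy)=x_0y_2-2x_1y_1+x_2y_0.
$$
The matrix $\vx\adj(\vy)+\vy\adj(\vx)$ is the scalar matrix $\Phi(\vx,\vy)$. Multiplying by $\vx$ on the right, we get
\begin{equation}\label{cayley}
\vx\adj(\vy)\,\vx=\Phi(\vx,\vy)\,\vx-\det(\vx)\,\vy.
\end{equation}

By a \emph{folding sequence} we mean a sequence of complex symmetric $2\times2$ matrices $(\vm_k)_{k\geq0}$ of determinant $1$ which satisfies \eqref{fold} and has $\Delta=[\vm_0,\vm_1,\vm_2]\neq0$. For such a sequence denote
$$
t_k=\Phi(\vm_k,\vm_{k+1}),\qquad \vn_k=\vm_k\wedge\vm_{k+1},\qquad M_k=\|\vm_k\|.
$$

\begin{remark}
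With $W=\vm_k\vm_{k-2}^{-1}$, formula \eqref{fold} reads $\vm_{k+1}=W\vm_{k-2}W^{T}$. For matrices of continued fractions this is a word, a middle block and the reversed word, as in the Folding lemma \cite{PS}, whence the name. The use of this recurrence in the present problem is due to Roy \cite{RoyI}. Lemmas \ref{identities}, \ref{real} and \ref{estimates} are variants of statements from \cite{RoyI,RoyTwo}, and we prove them for completeness. The recurrence \eqref{rect} below is the Fibonacci trace map of \cite{KKT}, and Lemma \ref{padic} is an ultrametric analogue of S\"ut\H{o}'s escape criterion \cite{Suto}. The new arithmetic ingredient is Lemma \ref{parity}.
\end{remark}

\begin{lemma}\label{identities}
For any folding sequence and $k\geq2$ one has
\begin{align}
\vm_{k+1}&=t_k\vm_k-\vm_{k-2},\label{recm}\\
t_{k+1}&=t_kt_{k-1}-t_{k-2},\label{rect}\\
\vn_{k+1}&=t_k\vn_{k-1}+\vn_{k-2}.\label{recn}
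\end{align}
Moreover, for $k\geq0$,
\begin{equation}\label{delta}
\vn_k\cdot\vm_{k+2}=(-1)^k\Delta,\qquad \vn_k\wedge\vn_{k+1}=(-1)^k\Delta\,\vm_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cayley} we have $\vm_{k+1}=\Phi(\vm_k,\vm_{k-2})\vm_k-\vm_{k-2}$. Applying $\Phi(\vm_k,\cdot)$ and using $\Phi(\vm_k,\vm_k)=2$, we find $t_k=\Phi(\vm_k,\vm_{k-2})$. This proves \eqref{recm}. It follows that
$$
t_{k+1}=\Phi(\vm_{k+1},\vm_{k-1}),\qquad \vn_{k+1}=\vm_{k-1}\wedge\vm_{k+1},
$$
and substituting \eqref{recm} gives \eqref{rect} and \eqref{recn}. Also, \eqref{recm} gives $[\vm_{k-1},\vm_k,\vm_{k+1}]=-[\vm_{k-2},\vm_{k-1},\vm_k]$, which yields the first equality in \eqref{delta}. The second one follows from $(\vx\wedge\vy)\wedge(\vy\wedge\vz)=[\vx,\vy,\vz]\,\vy$.
\end{proof}

From now on, all asymptotic estimates are meant for large $k$. The implied constants may depend on the sequence and on $\xi$.

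\begin{lemma}\label{real}
Suppose that a folding sequence satisfies $3\leq|t_j|\leq|t_{j+1}|\leq|t_{j+2}|$ for some $j$. Then
$$
\log M_k\asymp\gamma^k,\qquad M_{k+1}\asymp M_kM_{k-1}\asymp M_k^\gamma,\qquad \|\vn_k\|\asymp M_{k-1}.
$$
The points $\vm_k$ converge projectively to a point $\vv\neq0$ with $\det\vv=0$, and $\|\vm_k\wedge\vv\|\ll M_k^{-1}$.
\end{lemma}

\begin{proof}
Put $T_k=|t_k|$. By \eqref{rect} and induction, for $k\geq j+2$ we have $T_{k+1}\geq2T_k$ and
\begin{equation}\label{ratioT}
\left|\frac{T_{k+1}}{T_kT_{k-1}}-1\right|\leq\frac1{T_k}.
\end{equation}
In particular, $\sum_{k\geq j}1/T_k$ converges. Since $T_k\ll M_kM_{k+1}$, the sequence $M_k$ is unbounded. Choose $l\geq j+2$ with $M_l=\max_{i\leq l}M_i$. By \eqref{recm} and induction, for $k\geq l$ we have $M_{k+1}\geq2M_k$ and
\begin{equation}\label{ratioM}
\left|\frac{M_{k+1}}{T_kM_k}-1\right|\leq\frac1{T_k}.
\end{equation}
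By \eqref{ratioT} and \eqref{ratioM}, consecutive terms of the sequence $M_k/T_{k+1}$ have ratio $1+O(1/T_k)$. Hence $M_k\asymp T_{k+1}$, and so $M_{k+1}\asymp M_kM_{k-1}$.

The numbers $s_k=\log M_{k+1}-\gamma\log M_k$ satisfy $s_k=-s_{k-1}/\gamma+O(1)$, so they are bounded. Thus $M_{k+1}\asymp M_k^\gamma$ and $\log M_k=c\gamma^k+O(1)$ for some $c$. Here $c>0$, because $M_k\to\infty$.

Next, let $\nu_k=\|\vn_k\|/T_k$. From \eqref{recn} and \eqref{ratioT} we get
$$
\nu_{k+1}\leq\left(1+O(1/T_k)\right)\max(\nu_{k-1},\nu_{k-2}).
$$
So $\nu_k$ is bounded, that is, $\|\vn_k\|\ll M_{k-1}$. The opposite estimate follows from \eqref{delta}, which gives $M_{k+1}\ll\|\vn_k\|\,\|\vn_{k+1}\|\ll\|\vn_k\|M_k$.

Finally, the projective plane is complete in the metric $\|\vx\wedge\vy\|/(\|\vx\|\,\|\vy\|)$, and the distance between $\vm_k$ and $\vm_{k+1}$ is $O(M_k^{-2})$. Therefore the points $\vm_k$ converge to a point $\vv$, which is at distance $O(M_k^{-2})$ from $\vm_k$. As $\det(\vm_k/M_k)\to0$, we have $\det\vv=0$.
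\end{proof}

For a real number $\xi$ put $\vv=(1,\xi,\xi^2)$ and
$$
L(\vx)=\max\left(|x_0\xi-x_1|,|x_0\xi^2-x_2|\right)\asymp\|\vx\wedge\vv\|.
$$

\begin{lemma}\label{estimates}
For all $\vx,\vy,\vz\in\CC^3$ one has
\begin{align}
|\det\vx|&\ll\|\vx\|L(\vx),\label{e1}\\
\|\vx\wedge\vy\|&\ll\|\vx\|L(\vy)+\|\vy\|L(\vx),\label{e2}\\
|[\vx,\vy,\vz]|&\ll\|\vx\|L(\vy)L(\vz)+\|\vy\|L(\vx)L(\vz)+\|\vz\|L(\vx)L(\vy).\label{e3}
\end{align}
If $\|\vx\|\leq\|\vy\|$ and $L(\vy)\leq L(\vx)$, then $\vu=\vx\adj(\vy)\,\vx$ satisfies
\begin{equation}\label{e4}
\|\vu\|\ll\|\vx\|^2L(\vy)+\|\vy\|L(\vx)^2,\qquad L(\vu)\ll\|\vy\|L(\vx)^2.
\end{equation}
\end{lemma}

\begin{proof}
The first three estimates follow by multilinearity from $\vx=x_0\vv+O(L(\vx))$, $L(\vx)\ll\|\vx\|$ and $\det\vv=0$. For the last one, let $g=\left(\begin{smallmatrix}1&0\\-\xi&1\end{smallmatrix}\right)$ and write
$$
g\vx g^T=\begin{pmatrix}x_0&\alpha\\\alpha&\beta\end{pmatrix},\qquad
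g\vy g^T=\begin{pmatrix}y_0&\alpha'\\\alpha'&\beta'\end{pmatrix}.
$$
Then $\max(|\alpha|,|\beta|)\asymp L(\vx)$ and $\max(|\alpha'|,|\beta'|)\asymp L(\vy)$. The three entries of $g\vu g^T$ are
$$
x_0^2\beta'-2x_0\alpha\alpha'+\alpha^2y_0,\qquad
x_0\alpha\beta'-(x_0\beta+\alpha^2)\alpha'+\alpha\beta y_0,\qquad
\alpha^2\beta'-2\alpha\beta\alpha'+\beta^2y_0.
$$
The first is $O(\|\vx\|^2L(\vy)+\|\vy\|L(\vx)^2)$ and the other two are $O(\|\vy\|L(\vx)^2)$.
\end{proof}

\begin{lemma}\label{mink}
Let $\va,\vb\in\Q^3$ be linearly independent, and let $\rho>0$ satisfy $\rho\,\va\wedge\vb\in\Z^3$. Then for any $J>0$ there is a non-zero point $r\va+s\vb\in\Z^3$ with $|r|\leq\rho/J$ and $|s|\leq J$.
\end{lemma}

\begin{proof}
The cross product of a basis of $(\R\va+\R\vb)\cap\Z^3$ is a primitive integer vector. Hence the lattice $\{(r,s)\in\R^2:r\va+s\vb\in\Z^3\}$ has covolume at most $\rho$, and Minkowski's convex body theorem applies.
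\end{proof}

We turn to the particular sequence \eqref{seed}. Its first three matrices have determinant $1$, and a direct computation gives
$$
t_0=3,\qquad t_1=\frac92,\qquad t_2=11,\qquad \Delta=-\frac32,
$$
$$
\vn_0=(-1,1,1),\qquad \vn_1=\frac12(-4,7,1),\qquad \vn_2=\frac12(-9,12,9).
$$
So it is a folding sequence with entries in $\Z[1/2]$, and Lemma \ref{real} applies with $j=0$. The next two terms are $\vm_3=\frac12(185,99,53)$ and $\vm_4=\frac14(17197,9203,4925)$.

\begin{lemma}\label{parity}
For the sequence \eqref{seed}, \eqref{fold} put
$$
\delta_k=2^{\lfloor k/2\rfloor},\qquad \vy_k=\delta_k\vm_k,\qquad \vz_k=\delta_{k+1}\vn_k.
$$
Then $\vy_k$ is a primitive integer vector and $\vz_k$ is an integer vector. For even $k$, the greatest common divisor of the coordinates of $\vz_k$ is $1$ or $3$.
\end{lemma}

\begin{proof}
We claim that for every even $k$ the numbers
$$
a=t_k,\qquad b=2t_{k+1},\qquad c=t_{k+2}
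$$
are odd integers. This is true for $k=0$. If it is true for $k$, then \eqref{rect} gives
$$
2t_{k+3}=bc-2a,\qquad t_{k+4}=b\cdot\frac{c^2-1}{2}-ac.
$$
Both numbers are odd integers, because $(c^2-1)/2$ is even. This proves the claim. In terms of the $2$-adic absolute value, $|t_k|_2=1$ for even $k$ and $|t_k|_2=2$ for odd $k$.

Let $\|\cdot\|_2$ denote the maximum of the $2$-adic absolute values of the coordinates. We show by induction that
\begin{equation}\label{norms}
\|\vm_k\|_2=\delta_k,\qquad \|\vn_k\|_2\leq\delta_{k+1},\quad\text{with equality for even }k.
\end{equation}
For $k\leq2$ this is seen from the values above. Let $k\geq2$, and assume \eqref{norms} up to the index $k$. Then
$$
\|t_k\vm_k\|_2=\delta_{k+1}>\delta_{k-2}=\|\vm_{k-2}\|_2,
$$
so $\|\vm_{k+1}\|_2=\delta_{k+1}$ by \eqref{recm}. If $k$ is even, then \eqref{recn} gives $\|\vn_{k+1}\|_2\leq\delta_k\leq\delta_{k+2}$. If $k$ is odd, then
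$$
\|t_k\vn_{k-1}\|_2=\delta_{k+2}>\delta_{k-1}\geq\|\vn_{k-2}\|_2,
$$
so $\|\vn_{k+1}\|_2=\delta_{k+2}$. This proves \eqref{norms}.

Thus $\vy_k$ and $\vz_k$ are integer vectors. The vector $\vy_k$ has an odd coordinate and $\det\vy_k=\delta_k^2$ is a power of $2$, so $\vy_k$ is primitive. For even $k$, the greatest common divisor of the coordinates of $\vz_k$ is odd. By \eqref{delta} it divides $|\vz_k\cdot\vy_{k+2}|=\frac32\delta_{k+1}\delta_{k+2}$, so it divides $3$.
\end{proof}

In the proofs below we define $E_\xi$ by means of the Euclidean norm. This changes its argument by a bounded factor and does not affect the statements. We also note that any non-zero $\vx\in\Z^3$ with $\|\vx\|\leq X$ and $L(\vx)<1$ has $x_0\neq0$, and therefore gives $D_\xi(X)\leq L(\vx)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vv$ be the limit point from Lemma \ref{real}, which we can take to be real. We have $\|\vy_k\wedge\vv\|\ll\delta_k/M_k\to0$. If $\vz\in\Z^3$ and $\vz\cdot\vv=0$, then the integers $\vz\cdot\vy_k$ tend to $0$, so they vanish for large $k$. Three consecutive points $\vy_k$ are linearly independent by \eqref{delta}, hence $\vz=0$. So the coordinates of $\vv$ are linearly independent over $\Q$. As $\det\vv=0$, we can take $\vv=(1,\xi,\xi^2)$, where $\xi=\lim m_{k,1}/m_{k,0}$ is neither rational nor quadratic.

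Lemma \ref{real}, together with \eqref{e1} and \eqref{e3}, gives
\begin{equation}\label{sizes}
L(\vm_k)\asymp\frac1{M_k},\qquad |\vn_k\cdot\vv|=|[\vm_k,\vm_{k+1},\vv]|\ll\frac1{M_kM_{k+1}}\asymp\frac1{M_{k+2}}.
\end{equation}
In each of the four steps below, $X$ and $k$ are related by $\log X\asymp\gamma^k$, so that
$$
\delta_k\asymp(\log X)^\theta.
$$
We also use repeatedly that $\delta_k=M_k^{o(1)}$.

\textbf{Step 1.} \emph{The lower bound in \eqref{mainD}.} Let $k$ be even and large, and put $X=cM_{k+1}$ with a small constant $c>0$. Suppose that $\vx\in\Z^3$ satisfies $1\leq x_0\leq X$ and $L(\vx)<L(\vy_k)$. By \eqref{e3} and \eqref{sizes},
$$
|\vx\cdot\vz_k|=\delta_{k+1}|[\vx,\vm_k,\vm_{k+1}]|\ll\delta_k^2\frac{M_{k+1}}{M_k^2}\asymp\delta_k^2M_k^{\gamma-2}=o(1).
$$
So $\vx\cdot\vz_k=0$. Since also $\vy_k\cdot\vz_k=0$, the integer vector $\vx\wedge\vy_k$ is proportional to $\vz_k$. It is non-zero, because $\vy_k$ is primitive and $L(\vx)<L(\vy_k)$. Now Lemma \ref{parity} and \eqref{e2} give
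$$
\delta_kM_{k-1}\ll\frac13\|\vz_k\|\leq\|\vx\wedge\vy_k\|\ll c\,\delta_kM_{k-1}+\delta_k^2,
$$
with implied constants independent of $c$. For small $c$ and large $k$ this is impossible. Hence
$$
D_\xi(X)\geq L(\vy_k)\gg\frac{\delta_k}{M_k}\gg\delta_kX^{-1/\gamma}.
$$

\textbf{Step 2.} \emph{The upper bound in \eqref{mainD}.} For large $X$ choose $k$ with $\|\vy_k\|\leq X<\|\vy_{k+1}\|$. If $X\leq2M_{k+1}$, then
$$
D_\xi(X)\leq L(\vy_k)\ll\delta_kM_{k+1}^{-1/\gamma}\ll\delta_kX^{-1/\gamma}.
$$
Otherwise put $J=X/(2M_{k+1})$, so that $1<J<\delta_{k+1}$. Lemma \ref{mink} provides a non-zero integer point $\vx=r\vm_k+s\vm_{k+1}$ with $|r|\leq\delta_{k+1}/J$ and $|s|\leq J$. It satisfies $\|\vx\|\leq\delta_{k+1}M_k+X/2\leq X$ and
$$
L(\vx)\ll\frac{\delta_k}{JM_k}+\frac{J}{M_{k+1}}\ll\frac{\delta_k}{JM_k}\ll\delta_k(JM_{k+1})^{-1/\gamma}\ll\delta_kX^{-1/\gamma}.
$$

\textbf{Step 3.} \emph{The lower bound in \eqref{mainE}.} Let $k$ be even and large, and put $X=\|\vz_k\|/4\asymp\delta_kM_{k-1}$. Let $\vz\in\Z^3$ be non-zero with $\|\vz\|\leq X$. By Lemma \ref{parity}, it is not proportional to $\vz_k$.

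If $\vz\cdot\vy_k\neq0$, then
$$
1\leq|\vz\cdot\vy_k|\ll\|\vy_k\|\,|\vz\cdot\vv|+XL(\vy_k)=\delta_kM_k|\vz\cdot\vv|+o(1).
$$
If $\vz\cdot\vy_k=0$, then $\vz\wedge\vz_k$ is a non-zero integer multiple of $\vy_k$. From the identity $(\vz\wedge\vz_k)\wedge\vv=(\vz\cdot\vv)\vz_k-(\vz_k\cdot\vv)\vz$ and \eqref{sizes} we get
$$
\frac{\delta_k}{M_k}\ll\|\vy_k\wedge\vv\|\ll\delta_kM_{k-1}|\vz\cdot\vv|+\frac{\delta_k^2M_{k-1}}{M_kM_{k+1}},
$$
and the last term is $o(\delta_k/M_k)$. In both situations $|\vz\cdot\vv|\gg1/M_{k+1}$. Hence
$$
E_\xi(X)\gg M_{k-1}^{-\gamma^2}\gg\delta_k^{\gamma^2}X^{-\gamma^2}.
$$

\textbf{Step 4.} \emph{The upper bound in \eqref{mainE}.} For large $X$ choose $k$ with $\|\vz_{k-1}\|\leq X<\|\vz_k\|$. If $X\leq2\|\vn_k\|$, then
$$
E_\xi(X)\leq|\vz_{k-1}\cdot\vv|\ll\frac{\delta_k}{M_{k+1}}\ll\delta_kX^{-\gamma^2}.
$$
Otherwise put $J=X/(2\|\vn_k\|)$, so that $1<J<\delta_{k+1}$. By \eqref{delta} we have $\frac23\delta_k\,\vn_{k-1}\wedge\vn_k=\pm\vy_k$. So Lemma \ref{mink} provides a non-zero integer point $\vz=r\vn_{k-1}+s\vn_k$ with $|r|\leq\delta_k/J$ and $|s|\leq J$. It satisfies $\|\vz\|\leq\delta_k\|\vn_{k-1}\|+X/2\leq X$ and
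$$
|\vz\cdot\vv|\ll\frac{\delta_k}{JM_{k+1}}+\frac{J}{M_{k+2}}\ll\frac{\delta_k}{JM_{k+1}}\asymp\delta_kJ^{\gamma^2-1}X^{-\gamma^2}\ll\delta_k^{\gamma^2}X^{-\gamma^2}.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Let $\xi$ be the number from Theorem \ref{main}, and let $r$ be a rational number with denominator $q$. The map
$$
(x_0,x_1,x_2)\mapsto q^2\left(x_0,\ x_1+rx_0,\ x_2+2rx_1+r^2x_0\right)
$$
shows that $D_{\xi+r}(q^2X)\ll D_\xi(X)$. In the same way $D_\xi(q^2X)\ll D_{\xi+r}(X)$. So \eqref{mainD} holds for all the numbers $\xi+r$. Therefore they have $\widehat\lambda_2=1/\gamma$ and are not extremal. They have $\widehat w_2=\gamma^2$ by Jarn\'ik's identity, and they are transcendental by Schmidt's theorem.
\end{proof}

For Theorem \ref{gap} we need to know that denominators in a folding sequence have no intermediate rate of growth.

\begin{lemma}\label{padic}
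Let $|\cdot|_p$ be a non-archimedean absolute value on a field containing the entries of a folding sequence, and let $\|\cdot\|_p$ be the corresponding maximum norm. Then
$$
\text{either}\quad\log\|\vm_k\|_p\ll k\quad\text{or}\quad\log\left(\|\vm_k\|_p\|\vm_{k+1}\|_p\right)\gg\gamma^k.
$$
\end{lemma}

\begin{proof}
Put $T=\max(1,|t_0|_p,|t_1|_p,|t_2|_p)$. If $|t_k|_p\leq T$ for all $k$, then \eqref{recm} gives $1\leq\|\vm_k\|_p\ll T^k$, which is the first alternative.

Otherwise, let $j+1\geq3$ be the first index with $|t_{j+1}|_p>T$. Since $|t_{j-2}|_p\leq T$, formula \eqref{rect} forces $|t_{j+1}|_p=|t_j|_p|t_{j-1}|_p$. Each factor is at most $T$, so each factor exceeds $1$. Now suppose that for some $k\geq j$ we have $|t_{k+1}|_p=|t_k|_p|t_{k-1}|_p$, with both factors greater than $1$. Then $|t_{k+1}t_k|_p>|t_{k-1}|_p$, and so $|t_{k+2}|_p=|t_{k+1}|_p|t_k|_p$. By induction, the numbers $\log|t_k|_p$ with $k\geq j-1$ are positive and satisfy the Fibonacci recurrence. As $|t_k|_p\leq\|\vm_k\|_p\|\vm_{k+1}\|_p$, the second alternative holds.
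\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The first two steps attach a folding sequence to $\xi$. They follow the method of \cite{DS,RoyI}; see also \cite{Zelo,RoyConics}.

\textbf{Step 1.} \emph{Minimal points.} The function $D_\xi$ is positive, non-increasing and tends to $0$. So there are integer points $\vx_1,\vx_2,\ldots$ with first coordinates $1=X_1<X_2<\cdots$, such that the numbers $L_i=L(\vx_i)$ strictly decrease and $D_\xi(X)=L_i$ for $X_i\leq X<X_{i+1}$. These points are primitive and pairwise non-proportional, and $\|\vx_i\|\asymp X_i$. By the assumption on $\xi$,
\begin{equation}\label{minimal}
L_i\leq X_{i+1}^{-1/\gamma+o(1)}.
\end{equation}

We claim that $\det\vx_i\neq0$ for large $i$. Otherwise $\vx_i=(a^2,ab,b^2)$ with integers $a\geq1$ and $b$, and $|a\xi-b|\leq L_i/a$. Write $\vx_{i-1}=(x_0,x_1,x_2)$. For $j=0,1$ the integer
$$
ax_{j+1}-bx_j=a(x_{j+1}-\xi x_j)+x_j(a\xi-b)
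$$
is $O(X_i^{1/2}L_{i-1})=o(1)$, so it vanishes. Then $\vx_{i-1}$ is proportional to $\vx_i$, a contradiction. By \eqref{e1} the claim gives $L_i\gg1/X_i$, and so $X_{i+1}\leq X_i^{\gamma+o(1)}$.

There are infinitely many $i$ for which $\vx_{i-1},\vx_i,\vx_{i+1}$ are linearly independent. Indeed, otherwise all but finitely many $\vx_i$ would lie in one rational plane, and this plane would contain $(1,\xi,\xi^2)$. Let $i_0<i_1<\cdots$ be these indices. In this proof we put
$$
\vy_k=\vx_{i_k},\qquad Y_k=\|\vy_k\|,\qquad V_k=\R\vy_k+\R\vy_{k+1}.
$$
The plane $V_k$ contains $\vx_i$ for $i_k\leq i\leq i_{k+1}$, and $V_{k-1}\cap V_k=\R\vy_k$. Let $H_k$ be the norm of a primitive integer vector orthogonal to $V_k$. The cross product of these vectors for $V_{k-1}$ and $V_k$ is a non-zero integer multiple of $\vy_k$. Hence $Y_k\leq H_{k-1}H_k$. On the other hand, for $i=i_k$, estimates \eqref{e2} and \eqref{minimal} give
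$$
H_{k-1}\ll X_iL_{i-1}\leq Y_k^{1/\gamma^2+o(1)},\qquad
H_k\ll X_{i+1}L_i\leq X_{i+1}^{1/\gamma^2+o(1)}\leq Y_k^{1/\gamma+o(1)}.
$$
Since $1/\gamma^2+1/\gamma=1$, it follows that
$$
H_{k-1}=Y_k^{1/\gamma^2+o(1)},\qquad H_k=Y_k^{1/\gamma+o(1)},\qquad X_{i+1}=Y_k^{\gamma+o(1)}.
$$
Comparing the two resulting expressions for $H_k$, and then using \eqref{minimal} and \eqref{e1}, we obtain
\begin{equation}\label{rough}
Y_{k+1}=Y_k^{\gamma+o(1)},\qquad L(\vy_k)=Y_k^{-1+o(1)},\qquad 1\leq|\det\vy_k|\leq Y_k^{o(1)}.
\end{equation}

\textbf{Step 2.} \emph{The recurrence.} Put $\vu=\vy_k\adj(\vy_{k+1})\,\vy_k$ and $Z=Y_{k-2}$. As $2-\gamma=1/\gamma^2$, estimates \eqref{e4} and \eqref{rough} give $\|\vu\|\leq Z^{1+o(1)}$ and $L(\vu)\leq Z^{-1+o(1)}$. By \eqref{e3},
$$
|[\vu,\vy_{k-2},\vy_{k-1}]|\leq Z^{\gamma-2+o(1)},\qquad |[\vu,\vy_{k-3},\vy_{k-2}]|\leq Z^{-1/\gamma+o(1)}.
$$
Both determinants are integers, so they vanish for large $k$. Thus $\vu\in V_{k-2}\cap V_{k-3}=\R\vy_{k-2}$. The matrix $\vu$ is invertible, and it follows that $\vy_{k+1}$ is proportional to $\vy_k\vy_{k-2}^{-1}\vy_k$.

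After discarding finitely many terms, we may assume that this holds for all $k\geq2$, and that all the integers $d_k=\det\vy_k$ are non-zero. Let $(\vm_k)$ be the folding sequence with $\vm_k=\vy_k/\sqrt{d_k}$ for $k=0,1,2$. By induction, $\vm_k$ is proportional to $\vy_k$. Since $\det\vm_k=1$, we get
\begin{equation}\label{normalised}
\vy_k=\pm\sqrt{d_k}\,\vm_k\qquad\text{for all }k\geq0.
\end{equation}
By \eqref{rough} we have $M_k=Y_k^{1+o(1)}$, and then \eqref{recm} gives $|t_k|=Y_k^{\gamma-1+o(1)}$. So $|t_k|$ is eventually increasing and unbounded, and Lemma \ref{real} applies. The limit point is $\vv=(1,\xi,\xi^2)$. Hence
\begin{equation}\label{sharp}
L(\vm_k)\ll\frac1{M_k},\qquad |\vn_k\cdot\vv|\ll\frac1{M_{k+2}},\qquad \log|d_k|=o(\log M_k)=o(\gamma^k).
\end{equation}

\textbf{Step 3.} \emph{The determinants.} The entries of all $\vm_k$ lie in the field $\Q(\sqrt{d_0},\sqrt{d_1},\sqrt{d_2})$. For each prime $p$ fix an extension of $|\cdot|_p$ to this field. As $\vy_k$ is primitive, \eqref{normalised} gives
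$$
\|\vm_k\|_p^2=|d_k|_p^{-1}\leq|d_k|.
$$
If $p\nmid d_0d_1d_2$, then $\|\vm_k\|_p\leq1$ for all $k$, because $\vm_{k+1}=\vm_k\adj(\vm_{k-2})\,\vm_k$. So such a prime divides no $d_k$. For each of the finitely many remaining primes, the second alternative of Lemma \ref{padic} contradicts \eqref{sharp}. Hence the first alternative holds for all of them, and there is a constant $B\geq1$ with
$$
|d_k|=\prod_{p\mid d_0d_1d_2}\|\vm_k\|_p^2\ll B^k.
$$

\textbf{Step 4.} \emph{Conclusion.} For large $X$, let $k$ be the largest index with $Y_k\leq X$. Then $M_k\leq X\ll B^{k/2}M_{k+1}$. By \eqref{sharp} and Lemma \ref{real},
$$
D_\xi(X)\leq L(\vy_k)\ll B^{k/2}M_{k+1}^{-1/\gamma}\ll B^kX^{-1/\gamma}.
$$
Similarly, let $l$ be the largest index with $\|\vy_{l-1}\wedge\vy_l\|\leq X$. Then $M_{l-2}\ll X\ll B^lM_{l-1}$, and
$$
E_\xi(X)\leq|(\vy_{l-1}\wedge\vy_l)\cdot\vv|\ll B^lM_{l-1}^{-\gamma^2}\ll B^{4l}X^{-\gamma^2}.
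$$
Both $\gamma^k$ and $\gamma^l$ are $O(\log X)$. So $B^k$ and $B^{4l}$ are bounded by a power of $\log X$, and the theorem follows.
\end{proof}

\begin{remark}
The constant $C$ in Theorem \ref{gap} depends on $\xi$. We do not know whether it can be chosen absolute. By Theorem \ref{main}, an absolute exponent of the logarithm would have to be at least $\theta$ for $D_\xi$ and at least $\gamma^2\theta$ for $E_\xi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} B.~Arbour and D.~Roy. A Gel'fond type criterion in degree two. \emph{Acta Arith.}, 111:97--103, 2004.

\bibitem{BL} Y.~Bugeaud and M.~Laurent. Exponents of Diophantine approximation and Sturmian continued fractions. \emph{Ann. Inst. Fourier}, 55:773--804, 2005.

\bibitem{DS} H.~Davenport and W.~M. Schmidt. Approximation to real numbers by algebraic integers. \emph{Acta Arith.}, 15:393--416, 1969.

\bibitem{Fischler} S.~Fischler. Palindromic prefixes and Diophantine approximation. \emph{Monatsh. Math.}, 151:11--37, 2007.

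\bibitem{Jarnik} V.~Jarn\'ik. Zum Khintchineschen ``\"Ubertragungssatz''. \emph{Trav. Inst. Math. Tbilissi}, 3:193--212, 1938.

\bibitem{KKT} M.~Kohmoto, L.~P. Kadanoff, and C.~Tang. Localization problem in one dimension: mapping and escape. \emph{Phys. Rev. Lett.}, 50:1870--1872, 1983.

\bibitem{Poels1} A.~Po\"els. Exponents of Diophantine approximation in dimension 2 for numbers of Sturmian type. \emph{Math. Z.}, 294:951--993, 2020.

\bibitem{Poels2} A.~Po\"els. Exponents of Diophantine approximation in dimension 2 for a general class of numbers. \emph{Mosc. J. Comb. Number Theory}, 11:37--69, 2022.

\bibitem{PS} A.~J. van~der Poorten and J.~Shallit. Folded continued fractions. \emph{J. Number Theory}, 40:237--250, 1992.

\bibitem{RoyCR} D.~Roy. Approximation simultan\'ee d'un nombre et de son carr\'e. \emph{C. R. Math. Acad. Sci. Paris}, 336:1--6, 2003.

\bibitem{RoyI} D.~Roy. Approximation to real numbers by cubic algebraic integers I. \emph{Proc. London Math. Soc.}, 88:42--62, 2004.

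\bibitem{RoyII} D.~Roy. Approximation to real numbers by cubic algebraic integers II. \emph{Ann. of Math.}, 158:1081--1087, 2003.

\bibitem{RoyTwo} D.~Roy. On two exponents of approximation related to a real number and its square. \emph{Canad. J. Math.}, 59:211--224, 2007.

\bibitem{RoyConics} D.~Roy. Rational approximation to real points on conics. \emph{Ann. Inst. Fourier}, 63:2331--2348, 2013.

\bibitem{Schmidt} W.~M. Schmidt. Simultaneous approximation to algebraic numbers by rationals. \emph{Acta Math.}, 125:189--201, 1970.

\bibitem{Suto} A.~S\"ut\H{o}. The spectrum of a quasiperiodic Schr\"odinger operator. \emph{Comm. Math. Phys.}, 111:409--415, 1987.

\bibitem{Zelo} D.~Zelo. \emph{Simultaneous approximation to real and $p$-adic numbers}. PhD thesis, University of Ottawa, 2009.

\end{thebibliography}

\end{document}
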